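\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{osse}[teor]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\epsi}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\wn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title{On positivity and quenching of the temperature\\
in the Penrose--Fife system with a singular heat flux}
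\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional Penrose--Fife system in which the absolute temperature obeys the singular heat equation $\teta_t+\chi_t=\dive(\teta^{m-1}\nabla\teta)$, $m<1$, and ask which exponents keep $\teta$ positive. The existing theory of strong solutions rests on the choice $m=-1$. We prove that for every $m<-1/5$ all smooth data generate global classical solutions with positive temperature. We then show that a singular conductivity is not enough in itself. For $1/2<m<3/5$ there is an open set of smooth radial data whose temperature reaches zero in finite time, at a single point, with no heat sink and no flux through the boundary. A natural second order energy stays bounded up to that time, and singularities of this kind are impossible when $0<m\le1/5$.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K67, 35K51, 35B44, 80A22.

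\section{Introduction}

The subject of this paper is the system
\begin{align}
 &\teta_t+\chi_t-\dive(\teta^{m-1}\nabla\teta)=0,\label{heat}\\
 &\chi_t-\nu\Delta\chi+F'(\chi)=-1/\teta,\label{phase}
\end{align}
in a smooth bounded domain of $\RR^3$ with no-flux boundary conditions. It is the phase transition model of Penrose and Fife \cite{PF}: $\teta$ is the absolute temperature, $\chi$ is the order parameter, $F$ is a double-well potential, and $\teta^{m-1}$ is the heat conductivity. The model makes sense only while $\teta>0$. For $m<1$, \eqref{heat} is a fast diffusion equation, and the blow-up of the conductivity at $\teta=0$ helps to fill cold spots.

Global smooth solutions were obtained for $m=-1$ by Sprekels and Zheng \cite{SZ}; see also \cite{La1}, and \cite{CL,CLS,Sch} for laws with the same behavior near zero temperature. This application led Schimperna, Segatti and Zelik \cite{SSZ2} to study the equation $\teta_t+\Delta\teta^{-1}=f$. They constructed finite energy solutions that are bounded away from zero for positive times, also under dynamic boundary conditions. The coupled system is treated in \cite{SSZ1,MRSS}. The value $m=-1$ is special because the same function $-1/\teta$ then appears in both equations, which produces a cancellation in the higher order estimates. Without it much less is available. For instance, \cite{La2} provides weak solutions for the Fourier law $m=1$. For $-1<m<1$ we know of no result in three dimensions that either proves or disproves that a smooth solution keeps a positive temperature.

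We therefore ask how singular the heat flux has to be. One might expect that any singularity suffices, since the term $-1/\teta$ in \eqref{phase} releases latent heat exactly where the material is cold. This turns out to be false. Our results are the following.
\begin{itemize}
\item If $m<-1/5$, all smooth data generate global classical solutions with positive temperature (Theorem~\ref{teo:global}). So the cancellation at $m=-1$ is not needed.
\item If $1/2<m<3/5$, there are smooth data for which the temperature \emph{quenches}, that is, reaches zero in finite time (Theorem~\ref{teo:quench}, our main result). This happens although the conductivity tends to infinity as $\teta\searrow0$. It is stable under radial perturbations, and a second order energy of the solution stays bounded.
\item If $0<m\le1/5$, no singularity can form while that energy is bounded (Theorem~\ref{teo:small}).
\end{itemize}
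The picture is not complete. We do not decide global existence for $-1/5\le m\le1/2$, and we do not treat $m\ge3/5$. The bound $3/5$ comes from our a priori estimates, whereas $1/2$ comes from the quenching mechanism, which we now describe heuristically.

Set $q=1/m$, $\phi=\teta^m$ and $e=\teta+\chi$. Near a cold point, and up to constants, the leading part of the system is $e_t=\Delta\phi$, $\Delta e=\phi^{-q}$. This is a three-dimensional version of the modified lubrication equation, whose one-dimensional singularities were studied by formal and numerical methods in \cite{Be}. It has the generalized solution
\[
 \phi=|x|,\qquad e=-\frac{2(T-t)}{|x|}+\frac{|x|^{2-q}}{(2-q)(3-q)},
\]
in which $1/\teta$ carries a Dirac mass at the origin that is used up at time $T$. A smooth solution can imitate it by concentrating the mass in a small cold ball, the \emph{core}. Inside the core $e$ is frozen, so the core loses mass by shrinking, and its radius is of order $T-t$. Outside, the natural length is $(T-t)^{1/(3-q)}$. The core becomes small relative to this length exactly when $q<2$, and then it collapses before it can dissolve.

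The difficulty is that we have no description of the solution inside the core and no maximum principle for the reduced system. We avoid both problems by comparing the solution with a profile whose core is an \emph{arbitrary} concave function, which we choose anew at each scale. The monotonicity of $\phi\mapsto\phi^{-q}$ gives stability over one scale, and a compactness argument improves the error at the next one. The scheme of this improvement goes back to De Giorgi. We also use Moser iterations as in \cite{SSZ2}, and the argument of Bernis and Friedman \cite{BF} that derives positivity from H\"older continuity and an integral bound.

The paper is organized as follows. Section~\ref{sec:hyp} contains the hypotheses and the entropy estimate. Section~\ref{sec:lemmas} analyzes the collapse of a core in a reduced one-dimensional system. The a priori estimates and the positivity results are in Section~\ref{sec:smooth}, and the quenching theorem is proved in Section~\ref{sec:quench}.

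\section{Notation and hypotheses}\label{sec:hyp}

Let $\Omega\subset\RR^3$ be a smooth bounded domain, $\nu>0$ and $m\ne0$. We write $\|\cdot\|_\ell$ for the norm of $L^\ell$, and $\|\cdot\|$ when $\ell=2$. The letter $c$ denotes positive constants that may change from line to line. We assume that
\begin{equation}\label{hpF}
 F\in C^\infty(\RR),\qquad \inf F>-\infty,\qquad |F''(\xi)|\le c(1+\xi^2),
\end{equation}
which covers the usual potential $\frac14(\xi^2-1)^2-\xi/\teta_c$. \emph{Problem~(P)} consists of \eqref{heat}--\eqref{phase} together with
\[
 \dn\teta=\dn\chi=0\ \text{ on }\partial\Omega,\qquad (\teta,\chi)|_{t=0}=(\teta_0,\chi_0).
\]
The data are called \emph{admissible} if they are smooth on $\overline\Omega$, satisfy the boundary conditions, and $\min\teta_0>0$.

In the variables $(\teta+\chi,\chi)$ the system is quasilinear and parabolic, with a triangular diffusion matrix. By \cite{Am} and Schauder theory \cite{LSU}, admissible data generate a unique maximal \emph{classical solution}. By this we mean a solution with $\teta>0$ that is $C^1$ in $t$ and $C^2$ in $x$ on $[0,T_*)\times\overline\Omega$, and smooth for $t>0$. By uniqueness, radial data in a ball give radial solutions.

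\begin{lemm}\label{lem:entropy}
Let $T$ be finite and $T\le T_*$.
\begin{enumerate}
\item[(i)] The quantity
\[
 \sup_{t<T}\big(\|\chi\|_{H^1}+\|\teta\|_1+\|\log\teta\|_1\big)+\int_0^T\!\!\io\big(\chi_t^2+\teta^{m-3}|\nabla\teta|^2\big)
\]
is bounded in terms of $T$, $\|\chi_0\|_{H^1}$, $\|\teta_0\|_1$ and $\|\log\teta_0\|_1$.
\item[(ii)] If $\teta$ and $1/\teta$ are bounded on $[0,T)\times\Omega$, then $T<T_*$.
\end{enumerate}
\end{lemm}
\begin{proof}
Testing \eqref{heat} by $1-1/\teta$ and \eqref{phase} by $\chi_t$ gives
\[
 \ddt\io\Big(\frac\nu2|\nabla\chi|^2+F(\chi)+\teta-\log\teta\Big)+\io\big(\chi_t^2+\teta^{m-3}|\nabla\teta|^2\big)=-\io\chi_t,
\]
and (i) follows. In the situation of (ii), $F'(\chi)+1/\teta$ is bounded in $L^\infty(0,T;L^2)$. Hence $\chi$ is bounded, and then $\chi_t\in L^\ell((0,T)\times\Omega)$ for all finite $\ell$. Since \eqref{heat} is uniformly parabolic, $\teta$ is H\"older continuous up to time $T$. Schauder estimates for both equations then allow us to continue the solution.
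\end{proof}

\section{Main technical lemmas}\label{sec:lemmas}

In this section we study a system in one space variable $r\ge0$. In Section~\ref{sec:quench} it will be obtained by rescaling a radial solution of Problem~(P) at a small length $s$. We fix $q\in(5/3,2)$ and $\Lambda\ge1$, and we set
\[
 n=3-q,\qquad \alpha=\frac{2-q}{30},\qquad N=2n+1+3\alpha,
\]
\[
 \Pi(r)=\frac{r^n}{n(n-1)},\qquad a(r)=q\,r^{-1-q}.
\]
Thus $n=1+30\alpha$, $\alpha<1/90$, $3<N<4$ and $\Pi''=r^{1-q}$. For small $s>0$ we put
\[
 \epsi=s^\alpha,\qquad \rho=\epsi^{3/2},\qquad \eta=\rho^{3/2},\qquad L=s^{-1/2}.
\]
Constants depend only on $q$ and $\Lambda$, and $o(\cdot)$ refers to $s\searrow0$.

Fix smooth nonincreasing functions $\zeta$ and $\omega_0$ on $[0,\infty)$ that equal $1$ on $[0,1]$, with $\zeta(r)=0$ and $\omega_0(r)=r^{-N}$ for $r\ge2$. We use the weighted norm
\[
 \wn{u}_s^2=\int_0^{2L}\omega u^2\dd r,\qquad \omega(r)=\omega_0(r)\,\zeta(r/L)^4 .
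\]

\begin{defi}\label{def:S}
The class $\calS(s)$ consists of the pairs $(w,p)$ on $[0,1]\times[0,2L]$ that are $C^1$ in $t$ and $C^2$ in $r$, vanish at $r=0$, have $w/r$ bounded away from zero, and satisfy for all $t$
\begin{gather}
 p_t+w_{rr}=0,\qquad -p_{rr}=\sigma+H,\qquad \sigma=r^{1+q}w^{-q},\label{red}\\
 \|H\|\le\Lambda s^{q-3/2},\qquad \|w_{rr}\|\le\Lambda s^{-1/2},\qquad |w_r|\le\Lambda s^{-1}.\label{apriori}
\end{gather}
\end{defi}

No estimate below depends on the lower bound for $w/r$. The singular solution of the Introduction corresponds to $w=r^2$, $p=2(1-t)-\Pi$.

\begin{defi}
A \emph{core} of height $M>0$ and radius $R_0$ is a Lipschitz concave function $\pi$ on $[0,\infty)$ with $\pi(0)=0$ and $\pi=M$ on $[R_0,\infty)$. A function $p_0$ is \emph{$s$-prepared} if $\wn{p_0-\pi+\Pi}_s\le\epsi$ for some core $\pi$ of height $2$ and radius $\rho$.
\end{defi}

\subsection{Stability of a shrinking core}

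Let $(w,p)\in\calS(s)$, and let $p(0)$ be $s$-prepared with core $\pi$. We define
\begin{gather*}
 \hat p=\min\{\pi,2(1-t)\},\qquad R(t)=\min\{r:\pi(r)=2(1-t)\},\\
 \hat w=(r-R(t))_+^2+\eta r,\qquad \hat\sigma=-\hat p_{rr},\qquad \varrho(t)=(1-t)\rho+\eta .
\end{gather*}
Concavity gives $R(t)\le(1-t)\rho$. Moreover $\hat p_t=-\hat w_{rr}$ almost everywhere, and $\hat\sigma$ is a nonnegative measure on $(0,R(t)]$ with $\int r\dd\hat\sigma=2(1-t)$. The differences
\[
 \Phi=p-\hat p+\Pi,\qquad W=w-\hat w,\qquad f=\sigma-r^{1-q}
\]
therefore satisfy
\begin{equation}\label{diff}
 \Phi_t=-W_{rr},\qquad -\Phi_{rr}=f-\hat\sigma+H,\qquad \Phi=W=0\ \text{ at }r=0 .
\end{equation}
We introduce the nonnegative dissipation
\[
 \calD=r^{1-q}w\ \text{ for }r<8\varrho,\qquad \calD=f\,(r^2-w)\ \text{ for }r\ge8\varrho .
\]
Let $V=w-r^2$ where $r\ge8\varrho$ and $\frac12\le w/r^2\le2$, and let $V=0$ elsewhere. For $r\ge8\varrho$ we have $\calD=r^{3-q}(y^{-q}-1)(1-y)$ with $y=w/r^2$. Distinguishing the cases $y\in[\frac12,2]$ and $y\notin[\frac12,2]$, we obtain in this region
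\begin{equation}\label{split}
 \begin{gathered}
 |V|\le r^2,\qquad aV^2\le c\calD,\\
 |f+aV|\le c\,r^{-2}\calD,\qquad |w-r^2-V|\le c\,r^{q-1}\calD .
 \end{gathered}
\end{equation}
We also have $|r^2-\hat w|\le2\varrho r$ for all $r$.

\begin{lemm}[Stability]\label{lem:stab}
If $s$ is small enough, then
\begin{equation}\label{stab}
 \sup_{0\le t\le1}\wn{\Phi}_s^2+\int_0^1\Big(\int\omega\calD\dd r+\int w\dd\hat\sigma\Big)\dd t\le c\epsi^2 .
\end{equation}
\end{lemm}
\begin{proof}
We multiply the first equation in \eqref{diff} by $\omega\Phi$ and integrate by parts twice. Since $\omega=1$ on the support of $\hat\sigma$, this gives
\begin{gather}
 \frac12\ddt\wn{\Phi}_s^2=\int\omega fW-\int W\dd\hat\sigma+\calR,\label{identity}\\
 \calR=\int\omega HW-\int W(2\omega'\Phi_r+\omega''\Phi).\notag
\end{gather}

\emph{The main terms.} On the support of $\hat\sigma$ we have $\hat w=\eta r$, so that $-\int W\dd\hat\sigma\le-\int w\dd\hat\sigma+2\eta$.

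Next, $\sigma W\le0$ where $w\le\eta r$, while $\sigma W\le\sigma w\le r^2\eta^{1-q}$ elsewhere. Hence, for $r<8\varrho$,
\[
 fW\le-\calD+r^2\eta^{1-q}+r^{1-q}\hat w .
\]
The integral of the last two terms over $(0,8\varrho)$ is at most $c\rho^3\eta^{-1}+c\rho^2\le c\eta$.

For $r\ge8\varrho$ we write $fW=-\calD+f(r^2-\hat w)$. If $|w-r^2|\ge4\varrho r$, the last term is at most $\calD/2$. Otherwise $|y-1|\le4\varrho/r\le1/2$, and the last term is at most $c\varrho^2r^{1-q}$. Since $\eta\le\epsi^2$, we arrive at
\begin{equation}\label{mainterms}
 \int\omega fW-\int W\dd\hat\sigma\le-\frac12\int\omega\calD-\int w\dd\hat\sigma+c\epsi^2 .
\end{equation}

We claim that, as long as $\wn{\Phi}_s\le s^{7\alpha/8}$,
\begin{equation}\label{claimR}
 \calR\le\frac14\int\omega\calD+c\wn{\Phi}_s^2+c\epsi^2 .
\end{equation}
Given this, Gronwall's lemma yields $\wn{\Phi}_s\le c\epsi=o(s^{7\alpha/8})$. The restriction therefore holds on all of $[0,1]$, and \eqref{stab} follows. To prove \eqref{claimR}, we split the integrand of $\calR$ by means of $\zeta(8r/L)$ and $1-\zeta(8r/L)$.

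\emph{The region $L/8\le r\le2L$.} Here \eqref{apriori} gives $|W|\le cL/s$ and $|W_r|\le c/s$. Also $\omega\le cL^{-N}$, and $|\omega^{(i)}|\le c\,\omega^{1/2}L^{-N/2-i}$ for $i=1,2$. After an integration by parts in the term containing $\Phi_r$, the corresponding part of $\calR$ is bounded by
\[
 cL^{-N}s^{q-3/2}s^{-1}L^{3/2}+cL^{-N/2-1/2}s^{-1}\wn{\Phi}_s
 \le cs^{1/4}+cs^{(N-3)/4}\wn{\Phi}_s .
\]
This is at most $c\epsi^2+c\wn{\Phi}_s^2$, because $N-3=63\alpha$.

\emph{The interval $(0,1)$.} Only the term $HW$ is present. With $d=\int_0^1\calD$ we have $\|W\|_1\le c(1+d)$. The inequality
\begin{equation}\label{GN}
 \|W\|\le c\|W\|_1^{4/5}\|W_{rr}\|^{1/5}+c\|W\|_1
\end{equation}
and \eqref{apriori} give $\int_0^1|HW|\le cs^{q-8/5}(1+d)$. This is admissible, since $q-8/5>1/15>2\alpha$.

\emph{The intervals $(2^k,2^{k+1})$ with $1\le2^k\le L/4$.} We substitute $r=2^k\xi$. We divide $\Phi$ and $\calD$ by $2^{kn}$, $W$ and $V$ by $2^{2k}$, and $f$ and $H$ by $2^{k(1-q)}$, and we denote the new functions by a tilde. Let $d=\int_1^2\tilde\calD$. Up to constants, the integrals of $\omega\calD$ and of the terms of $\calR$ over this interval are the corresponding integrals over $(1,2)$ multiplied by $b_k=\omega_0(2^k)2^{k(n+1)}$. We note that
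\begin{equation}\label{bk}
 \sum_kb_k\le c,\qquad \sum_kb_k\|\tilde\Phi\|_{L^2(1,2)}^2\le c\wn{\Phi}_s^2 .
\end{equation}
On $(1/2,4)$ we have
\begin{gather*}
 \|\tilde H\|\le c(2^ks)^{q-3/2},\qquad \|\tilde W_{\xi\xi}\|\le c(2^ks)^{-1/2},\\
 \|\tilde\Phi\|\le c\,2^{3k\alpha/2}\wn{\Phi}_s\le cs^{\alpha/8}.
\end{gather*}
Since $2^ks\le s^{1/2}$, \eqref{GN} gives $\int_1^2|\tilde H\tilde W|\le cs^{1/30}(1+d)$, and $\|\tilde H\|\le c\epsi$.

Because $\sigma\ge0$, we have $\tilde\Phi_{\xi\xi}\le2-\tilde H$. Comparing $\tilde\Phi_\xi$ with averaged forward and backward difference quotients of step $l\le1/8$, we find
\[
 \|\tilde\Phi_\xi\|_{L^\infty(1,2)}\le cl+c\|\tilde H\|+cl^{-3/2}\|\tilde\Phi\| .
\]
Thus $\|\tilde\Phi\|_{W^{1,\infty}(1,2)}=o(1)$, uniformly in $k$.

From now on all norms are taken on $(1,2)$. By \eqref{split}, $\tilde W=\tilde V+O(\rho)+\tilde E$, where
\[
 \|\tilde V\|\le c\min\{1,d^{1/2}\},\qquad \|\tilde E\|_1\le cd,\qquad \|\tilde f\|_1\le c(d^{1/2}+d).
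\]
For every $\kappa\in(0,1)$, interpolation and \eqref{diff} give
\[
 \|\tilde\Phi\|_{H^1}\le\kappa\big(\|\tilde f\|_1+\|\tilde H\|\big)+c_\kappa\|\tilde\Phi\| .
\]
We use this bound against $\tilde V+O(\rho)$, and the $W^{1,\infty}$ bound against $\tilde E$. The result is
\[
 \int_1^2\big(|\tilde H|+|\tilde\Phi|+|\tilde\Phi_\xi|\big)|\tilde W|\le\big(c\kappa+o(1)\big)d+c_\kappa\big(\|\tilde\Phi\|^2+\epsi^2\big).
\]
We fix $\kappa$ small, multiply by $b_k$ and sum. By \eqref{bk}, this proves \eqref{claimR}.
\end{proof}

\subsection{Two auxiliary results}

The first result describes the linearized problem. In it the core has shrunk to a point, where it imposes clamped boundary conditions.

\begin{lemm}[Linear decay]\label{lem:linear}
Let $\Phi\in L^\infty(0,1;L^2(0,2))$ and $a^{1/2}W\in L^2((0,1)\times(0,2))$ have norms at most $K$, and let $\Phi_t=-W_{rr}$ and $\Phi_{rr}=aW$ in the sense of distributions. Assume that $Z=\int_0^tW$ belongs to $L^\infty(0,1;H^2(0,2))$ and that $Z=Z_r=0$ at $r=0$. Then there are numbers $c_0,c_1,c_2$, bounded by $cK$, such that
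\begin{equation}\label{taylor}
 \big|\Phi-c_0-c_1r-c_2\big(2(1-t)+q\Pi\big)\big|\le cK\big(r+(1-t)^{1/n}\big)^{n+1/2}
\end{equation}
for $1/2\le t<1$ and $0<r\le1$.
\end{lemm}
\begin{proof}
We may take $K=1$. The function $W$ solves $aW_t+W_{rrrr}=0$. This equation is uniformly parabolic with smooth coefficients away from $r=0$, so all derivatives of $W$ are bounded on $[1/8,1)\times[1,3/2]$.

After a mollification in time, $W$ takes values in $H^2$ and $W=W_r=0$ at $r=0$. Multiply $W$ by a cutoff that equals $1$ for $r\le1$ and $0$ for $r\ge3/2$. The product solves $u_t+Au=g$. Here $g$ is smooth and supported in $1\le r\le3/2$, and $A=a^{-1}\partial_r^4$ is the nonnegative self-adjoint operator in $L^2(a\dd r)$ with form domain $H_0^2(0,2)$. The smoothing property of its semigroup bounds $W$, $W_t$ and $W_{tt}$ in $H^2(0,1)$ for $t\ge1/2$, uniformly with respect to the mollification.

It follows that $|W_t|\le cr^{3/2}$. Hence $|W_{rrrr}|\le cr^{1/2-q}$ and $|W_{rrr}|\le cr^{-1/2}$. The same bounds hold with $W_t$ in place of $W$. With $2c_2=W_{rr}(1,0)$, we conclude that
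\[
 W_{rr}=2c_2+O(r^{1/2}+1-t),\qquad \Phi_{rr}(1,r)=qc_2r^{1-q}+O(r^{3/2-q}).
\]
Integrating the second relation twice in $r$, and using $\Phi(t)=\Phi(1)+\int_t^1W_{rr}$, we obtain \eqref{taylor}.
\end{proof}

The second result will be used to select a new core.

\begin{lemm}\label{lem:core}
Let $P$ be concave and Lipschitz on $[0,R_0]$ with $P(0)=0$, and let $M>0$. Then there is a core $\pi$ of height $M$ and radius $R_0$ such that
\[
 \|P-\pi\|_{L^2(0,R_0)}\le c\|P-M\|_{L^2(R_0/4,R_0)} .
\]
\end{lemm}
\begin{proof}
By scaling we take $R_0=1$. Concavity gives $|P(1/2)-M|+|P'(1/2\pm)|\le\kappa$, where $\kappa=c\|P-M\|_{L^2(1/4,1)}$. Consequently $P\le M+\kappa$ on $[0,1/2]$. Let $\pi=\min\{P+2\kappa r,M\}$ on $[0,1/2]$, and $\pi=M$ beyond. This function equals $M$ at $r=1/2$, so it is a core. Moreover $|P-\pi|\le\kappa$ on $[0,1/2]$.
\end{proof}

\subsection{Passage to a smaller scale}

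\begin{lemm}[Iteration step]\label{lem:step}
There are $\lambda_0\in(0,1/12)$, $s_0>0$ and $c$ with the following property. Let $s\le s_0$, let $(w,p)\in\calS(s)$, and let $p(0)$ be $s$-prepared. Then there are $t_1\in(0,1)$, $\lambda\in[\lambda_0/2,3\lambda_0]$, $\gamma\in\RR$ and $\mu$, with $|\mu-1|\le c\epsi$, such that the function
\begin{equation}\label{newp}
 r\mapsto\mu^q\lambda^{-n}\big(p(t_1,\lambda r)-\gamma\lambda r\big)
\end{equation}
is $\lambda s$-prepared.
\end{lemm}
\begin{proof}
We fix $\lambda_0$, subject to two smallness conditions stated below. The constants $c$ will not depend on $\lambda_0$, while the terms $o(\cdot)$ may. It suffices to take an arbitrary sequence of such pairs with $s\to0$ and to prove the conclusion along a subsequence. We omit the index of the sequence.

\emph{Step 1: the limit problem.} By \eqref{stab} and \eqref{split} we may assume that $\Phi/\epsi\to\Phi_\infty$ weakly star in $L^\infty(0,1;L^2(0,2))$, and that $a^{1/2}V/\epsi\to a^{1/2}W_\infty$ weakly in $L^2((0,1)\times(0,2))$. The norms of the limits are at most $c$.

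For every compact $I\subset(0,2]$, the functions $W-V$, $f+aV$ and $H$ are $o(\epsi)$ in $L^1((0,1)\times I)$. Hence \eqref{diff} shows that $(\Phi_\infty,W_\infty)$ solves the equations of Lemma~\ref{lem:linear}. For $\varphi\in C_c^\infty(0,2)$, the time derivative of $\epsi^{-1}\int\Phi\varphi$ is the sum of a term bounded in $L^2(0,1)$ and a term that tends to zero in $L^1(0,1)$. Therefore
\begin{equation}\label{unif}
 \epsi^{-1}\int\Phi\varphi\dd r\to\int\Phi_\infty\varphi\dd r\quad\text{uniformly in }t .
\end{equation}

\emph{Step 2: the boundary condition.} Set $Z=\int_0^tW$ and $z(t)=Z_r(t,0)$. We have $Z(t,0)=0$ and $Z_{rr}=\Phi(0)-\Phi(t)$, so that $|Z_r(t,r)-z(t)|\le c\epsi r^{1/2}$ for $r\le2$. Since $w_r(t,0)>0$, we also have $z\ge-\eta$.

Now $\int W\dd\hat\sigma=\int_0^{R(t)}\pi'W_r\dd r$. Fubini's theorem and the substitution $t=1-\pi(r)/2$ give
\begin{align*}
 \int_0^1\!\!\int W\dd\hat\sigma\dd t&=\int_0^{R(0)}\pi'(r)\,Z_r\big(1-\pi(r)/2,r\big)\dd r\\
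 &=2\int_0^1z\dd t+O(\epsi\rho^{1/2}).
\end{align*}
The left-hand side is at most $c\epsi^2$, by \eqref{stab} and $W\le w$. Together with $z\ge-\eta$, this shows that $z=o(\epsi)$ in $L^1(0,1)$. Thus the limit of $Z/\epsi$ lies in $L^\infty(0,1;H^2(0,2))$ and vanishes at $r=0$ together with its derivative. Lemma~\ref{lem:linear} applies to $\Phi_\infty$ and provides $c_0,c_1,c_2$.

\emph{Step 3: strong convergence at a good time.} By \eqref{stab} there is $t_1\in(1-2\lambda_0^n,1-\lambda_0^n)$ with
\[
 \int\omega\calD(t_1)\le c\lambda_0^{-n}\epsi^2 .
\]
We may assume that $t_1\to t_*$. From now on all functions are evaluated at $t_1$. Set $\rho_1=24\lambda_0^n\rho$, so that $\rho_1\ge8\varrho(t_1)$ for small $s$. On $(\rho_1,1)$ we have $\Phi_{rr}=aV+E$ with $E=-(f+aV)-H$. By \eqref{split},
\[
 \int_{\rho_1}^1r^{3/2}|E|\le c\rho_1^{-1/2}\int\omega\calD+\|H\|=o(\epsi),
\]
where we used $\epsi\rho^{-1/2}=\epsi^{1/4}$. On the same interval, $\Phi$ is an affine function plus
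\[
 \int_r^1(r'-r)\,(aV+E)(r')\dd r' .
\]
By Minkowski's inequality, the contribution of $E$ is $o(\epsi)$ in $L^2(\rho_1,1)$. The operator acting on $V$ is Hilbert--Schmidt from $L^2(a\dd r)$ to $L^2(0,1)$, because $\int_0^1r^3a<\infty$. The affine part is $O(\epsi)$, since the other terms and $\Phi$ are. Hence $\Phi/\epsi$, extended by zero to $(0,\rho_1)$, is precompact in $L^2(0,1)$. Its limit is identified by \eqref{unif}:
\begin{equation}\label{strong}
 \|\Phi(t_1)-\epsi\Phi_\infty(t_*)\|_{L^2(\rho_1,1)}=o(\epsi).
\end{equation}

\emph{Step 4: the new parameters.} We define
\[
 \mu=1+\epsi c_2,\quad \gamma=\epsi c_1,\quad M=2\mu(1-t_1)+\epsi c_0,\quad \lambda=(M\mu^q/2)^{1/n}.
\]
Then $\lambda^n\to1-t_*$, so $\lambda\in[\lambda_0/2,3\lambda_0]$ for small $s$. Let $\Psi=p-M-\gamma r+\mu^{-q}\Pi$. For $r\ge\rho_1$ we have $\hat p=2(1-t_1)$, and therefore
\[
 \Psi=\Phi-\epsi\big[c_0+c_1r+c_2\big(2(1-t_1)+q\Pi\big)\big]+O(\epsi^2)\,\Pi .
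\]
By \eqref{taylor}, \eqref{strong} and \eqref{stab}, this implies
\begin{equation}\label{Psi}
 \begin{gathered}
 |\Psi|\le c\epsi(\lambda+r)^{n+1/2}+o(\epsi)\quad\text{on }(\rho_1,1),\\
 \int_1^L\omega_0\Psi^2\le c\epsi^2 .
 \end{gathered}
\end{equation}
In the first line, $o(\epsi)$ stands for a function of that size in $L^2(\rho_1,1)$.

\emph{Step 5: the new core.} Let $\rho_2=\lambda(\lambda s)^{3\alpha/2}=\lambda^{1+3\alpha/2}\rho$. Since $n>1+3\alpha/2$, we have $\rho_2/4\ge\rho_1$ if $\lambda_0$ is small. This is the first condition on $\lambda_0$. By \eqref{red}, the function
\[
 P=p-\gamma r+\int_0^r(r-r')H(r')\dd r'
\]
is concave, and $P(0)=0$. Its last term and $\Pi$ are both $o(\epsi)$ in $L^2(0,\rho_2)$. As $\rho_2\to0$, \eqref{Psi} gives $\|P-M\|_{L^2(\rho_2/4,\rho_2)}=o(\epsi)$. Lemma~\ref{lem:core} now provides a core $\pi_1$ of height $M$ and radius $\rho_2$ such that
\[
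 \Psi_1:=p-\pi_1-\gamma r+\mu^{-q}\Pi=o(\epsi)\quad\text{in }L^2(0,\rho_2).
\]
For $r\ge\rho_2$ we have $\Psi_1=\Psi$.

\emph{Step 6: the new error.} The function $\mu^q\lambda^{-n}\pi_1(\lambda\,\cdot)$ is a core of height $2$ and radius $(\lambda s)^{3\alpha/2}$. The corresponding error of \eqref{newp} is $\mu^q\lambda^{-n}\Psi_1(\lambda\,\cdot)$. Note that $2\lambda(\lambda s)^{-1/2}\le L$, that $\omega_0(r/\lambda)\le c\lambda^N\omega_0(r)$ for $r\ge1$, and that
\[
 \int_0^1\omega_0(r/\lambda)(\lambda+r)^{2n+1}\dd r\le c\lambda^N .
\]
By \eqref{Psi}, the square of the norm $\wn{\cdot}_{\lambda s}$ of the error is therefore at most
\[
 c\lambda^{-2n-1}\int_0^L\omega_0(r/\lambda)\Psi_1^2\dd r\le c\lambda^{N-2n-1}\epsi^2+o(\epsi^2)=c\lambda^{3\alpha}\epsi^2+o(\epsi^2).
\]
The second condition on $\lambda_0$ is $c(3\lambda_0)^\alpha\le1/2$. With it, the last expression is at most $(\lambda s)^{2\alpha}$ for small $s$, as required.
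\end{proof}

\section{Existence for smooth data}\label{sec:smooth}

We return to Problem~(P) in an arbitrary smooth bounded domain, without any symmetry.

\subsection{Global existence}

\begin{teor}\label{teo:global}
Let $m<-1/5$ and let \eqref{hpF} hold. Then $T_*=\infty$ for all admissible data. In particular, $\teta$ and $1/\teta$ are bounded on every bounded time interval.
\end{teor}
\begin{proof}
Suppose that $T_*<\infty$. We write $\iint$ for integrals over $(0,T)\times\Omega$ with $T<T_*$. The constants may depend on the data and on $T_*$, but not on $T$.

Set $v=1/\teta$. Eliminating $\chi_t$ from the system, we get
\[
 \teta_t-\dive(\teta^{m-1}\nabla\teta)=v+F'(\chi)-\nu\Delta\chi .
\]
We test this by $-v^{\ell-1}$, with $\ell>3$:
\begin{multline*}
 \frac1{\ell-2}\ddt\io v^{\ell-2}+(\ell-1)\io v^{\ell-3-m}|\nabla v|^2+\io v^\ell\\
 =-\io F'(\chi)v^{\ell-1}-\nu(\ell-1)\io v^{\ell-2}\nabla v\cdot\nabla\chi .
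\end{multline*}
The last term is bounded by the gradient term on the left plus $c\io v^{\ell-1+m}|\nabla\chi|^2$. Young's inequality then gives
\[
 \iint v^\ell\le c+cX,\qquad X:=\iint\big(|F'(\chi)|^\ell+|\nabla\chi|^{2\ell/(1-m)}\big).
\]
Maximal $L^\ell$-regularity for \eqref{phase} \cite{LSU} yields
\[
 Y:=\int_0^T\big(\|\chi_t\|_\ell^\ell+\|\chi\|_{W^{2,\ell}}^\ell\big)\le c+cX .
\]
Since $\chi$ is bounded in $H^1$, the Gagliardo--Nirenberg inequalities give
\[
 \|\nabla\chi\|_{5\ell/3}\le c\|\chi\|_{W^{2,\ell}}^{3/5},\qquad \|\chi\|_{3\ell}\le c\big(1+\|\chi\|_{W^{2,\ell}}\big)^{1/5}.
\]
The assumption $m<-1/5$ means that $2/(1-m)<5/3$. Hence $X\le c(1+Y)^\kappa$ for some $\kappa<1$, and $X$ and $Y$ are bounded. Thus $v$ and $\chi_t$ belong to $L^\ell((0,T_*)\times\Omega)$ for all finite $\ell$. Testing \eqref{heat} by $\teta^{\ell-1}$, we see that the same holds for $\teta$.

We finish with Moser iterations, in which the constants do not depend on $\ell$. Let $(b,j)$ be either $(\teta,m-1)$ or $(1/\teta,1-m)$. For large $\ell$, \eqref{heat} implies
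\[
 \ddt\io b^\ell+\big\|\nabla b^{(\ell+j)/2}\big\|^2\le\ell\io|\chi_t|\,(1+b^{\ell+1}).
\]
Let $y_\ell$ be the maximum of $1+\|b(0)\|_\infty$ and the $L^\ell$-norm of $b$ with respect to the normalized measure of $(0,T_*)\times\Omega$. Since $\chi_t\in L^5$, H\"older's and Sobolev's inequalities give
\[
 \iint b^{5\ell/3+j}\le c\Big(\sup_t\io b^\ell\Big)^{2/3}\int_0^T\big\|b^{(\ell+j)/2}\big\|_{H^1}^2\le c\big(\ell\,y_{4\ell/3}^{\ell+|j|+1}\big)^{5/3}.
\]
Therefore $y_{3\ell/2}\le(c\ell)^{c/\ell}\,y_{4\ell/3}^{1+c/\ell}$ for large $\ell$. Iterating along a geometric sequence of ratio $9/8$, we find that $b$ is bounded. This contradicts Lemma~\ref{lem:entropy}(ii).
\end{proof}

\subsection{A second order estimate}

For $m>0$ we set $q=1/m$ and $\phi=\teta^m$, so that \eqref{heat} reads $\teta_t+\chi_t=q\Delta\phi$. We define
\begin{equation}\label{defN}
 \calN(t)=\|\phi\|_{H^2}+\|\teta^{(m-1)/2}\teta_t\|+\|\chi\|_{H^1}+\|\log\teta\|_1 .
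\end{equation}
The next estimate does not involve $\min\teta_0$.

\begin{lemm}\label{lem:second}
Let $0<m<3/5$. For every $B>0$ there are $T_0,B'>0$ with the following property. If $\calN(0)\le B$, then for $t<\min\{T_0,T_*\}$
\begin{equation}\label{second}
 \calN(t)+\|\chi_t\|+\|\Delta\teta\|+\int_0^t\!\!\io\big(|\nabla\phi_t|^2+\phi^{-q-1}\phi_t^2\big)\le B'.
\end{equation}
\end{lemm}
\begin{proof}
We take $T_0\le1$, so that the last two terms of $\calN$ are controlled by Lemma~\ref{lem:entropy}. Let $\psi=\phi_t$ and $\beta(\phi)=q\phi^{q-1}$. We differentiate \eqref{phase} in time and substitute $\chi_t=q\Delta\phi-\teta_t$:
\[
 \teta_{tt}-\nu\Delta\teta_t-q\Delta\psi+q\nu\Delta^2\phi+q\phi^{-q-1}\psi=F''(\chi)\chi_t .
\]
Here $\teta_t=\beta\psi$, and the boundary conditions imply $\dn\Delta\phi=0$. Testing by $\psi$, we obtain
\begin{multline}\label{tested}
 \frac12\ddt\io\big(\beta\psi^2+q\nu|\Delta\phi|^2\big)+\io\big((q+\nu\beta)|\nabla\psi|^2+q\phi^{-q-1}\psi^2\big)\\
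 =-\frac12\io\beta'\psi^3-\nu\io\beta'\psi\,\nabla\phi\cdot\nabla\psi+\io F''(\chi)\chi_t\psi .
\end{multline}
Set
\[
 \calE=1+\io\big(\phi^2+\beta\psi^2+q\nu|\Delta\phi|^2\big),\qquad \calG=\io\big(|\nabla\psi|^2+\phi^{-q-1}\psi^2\big),
\]
and let $Q$ denote increasing functions of $\calE$. We have
\[
 \|\phi\|_\infty+\|\nabla\phi\|_6+\|\chi_t\|\le Q,\qquad \|\psi\|_6\le Q\calG^{1/2}.
\]
Interpolating between the weights $\phi^{q-1}$ and $\phi^{-q-1}$, we also get
\[
 \|\phi^\kappa\psi\|\le Q\calG^{\delta/2},\qquad \delta=\frac1q\Big(\frac{q-1}2-\kappa\Big)_+,\qquad\text{for }\kappa\ge-\frac{q+1}2 .
\]
Consequently,
\begin{align*}
 \io\phi^{q-2}|\psi|^3&\le\|\psi\|_6^{3/2}\|\phi^{2(q-2)/3}\psi\|^{3/2}\le Q\calG^{\frac34+\frac{(5-q)_+}{8q}},\\
 \io\phi^{q-2}|\psi||\nabla\phi||\nabla\psi|&\le Q\|\nabla\psi\|\,\|\psi\|_6^{1/2}\|\phi^{2q-4}\psi\|^{1/2}\le Q\calG^{\frac34+\frac{(7-3q)_+}{8q}}.
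\end{align*}
Both exponents of $\calG$ are less than $1$, because $q>5/3$. The last term of \eqref{tested} is at most $\|F''(\chi)\|_3\|\chi_t\|\|\psi\|_6\le Q\calG^{1/2}$, and $\ddt\|\phi\|^2$ obeys the same bound. Hence $\calE'+\calG\le Q(\calE)$. This bounds $\calE$ and $\int\calG$ on a time interval that depends only on $B$.

It remains to estimate
\[
 \Delta\teta=q\phi^{q-1}\big(\Delta\phi+(q-1)|\nabla\phi|^2/\phi\big).
\]
The identity $\io|\nabla\phi|^4\phi^{-2}=\io\phi^{-1}\dive(|\nabla\phi|^2\nabla\phi)$ gives $\big\||\nabla\phi|^2/\phi\big\|\le c\|\phi\|_{H^2}$, which completes the proof.
\end{proof}

\begin{teor}\label{teo:small}
Let $0<m\le1/5$ and let \eqref{hpF} hold. If $\calN(0)\le B$, then $T_*>T_0$, where $T_0=T_0(B)$ is given by Lemma~\ref{lem:second}. In particular, if $T_*<\infty$, then $\calN(t)\to\infty$ as $t\nearrow T_*$.
\end{teor}
\begin{proof}
Suppose that $T_*\le T_0$, and set $U=\teta^{(m-1)/2}=\phi^{(1-q)/2}$. Lemma~\ref{lem:entropy} bounds $\nabla U$, and \eqref{second} bounds $U_t$, in $L^2((0,T_*)\times\Omega)$. By Sobolev's embedding in four dimensions, $U\in L^4((0,T_*)\times\Omega)$. Since $\ddt\io U^3\le3\|U_t\|\|U\|_4^2$, the integral
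\[
 \io U^3=\io\phi^{-3(q-1)/2}
\]
stays bounded. Here $3(q-1)/2\ge6$.

On the other hand, $\phi$ is bounded in $H^2\subset C^{1/2}(\overline\Omega)$. If $x_0$ is a minimum point of $\phi(t)$, then $\phi\le\min\phi+c|x-x_0|^{1/2}$. The integral would therefore diverge as $\min\phi\to0$. So $\phi$ is bounded away from zero, which contradicts Lemma~\ref{lem:entropy}(ii).
\end{proof}

\section{Solutions that reach zero temperature}\label{sec:quench}

\begin{teor}\label{teo:quench}
Let $1/2<m<3/5$ and $\nu>0$, let \eqref{hpF} hold, and let $\Omega\subset\RR^3$ be a ball centered at the origin. For every $T>0$ there is a nonempty set of admissible radial data, open among such data in the topology of $C^2(\overline\Omega)^2$, for which the classical solution of Problem~(P) has the following properties.
\begin{enumerate}
\item[(i)] Its maximal existence time satisfies $T_*<T$.
\item[(ii)] The quantity $\calN$ is bounded on $[0,T_*)$ by a constant independent of $T$.
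\item[(iii)] The temperature extends continuously to $[0,T_*]\times\overline\Omega$, and
\[
 \teta(T_*,0)=0,\qquad \teta(T_*,x)>0\quad\text{for }x\ne0 .
\]
\end{enumerate}
\end{teor}

\subsection{Choice of the data}

We use the notation of Section~\ref{sec:lemmas} with $q=1/m$. Fix a radial function $\phi_*$ that is smooth and positive on $\overline\Omega\setminus\{0\}$, equals $|x|$ near the origin, and is constant near $\partial\Omega$. For small $\delta>0$ set
\[
 \phi_0=\delta^{2/q}\,\zeta(|x|/\delta)+\big(1-\zeta(|x|/\delta)\big)\phi_*,\qquad \teta_0=\phi_0^q .
\]
Since $\delta^{2/q}\le\delta$, the function $\phi_0$ is bounded in $H^2$ uniformly in $\delta$. Moreover $1/\teta_0\le\delta^{-2}$ for $|x|\le2\delta$, with equality for $|x|\le\delta$, and $1/\teta_0\le c|x|^{-q}$ for $|x|\ge2\delta$. Let $\bar v$ be the mean value of $1/\teta_0$, and let $\chi_0$ be the solution with mean value zero of
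\[
 \Delta(\nu\chi_0-q\phi_0)=1/\teta_0-\bar v,\qquad \dn\chi_0=0 .
\]
These data are admissible and radial.

Because $q<2$, the integral and the Newtonian potential of $1/\teta_0$ are bounded uniformly in $\delta$. Hence $\chi_0$ is bounded in $L^\infty\cap H^1$. The equations give $\teta_t(0)=\bar v+F'(\chi_0)$, which is bounded, and $\io\teta_0^{m-1}\le c$. Therefore $\calN(0)<B$, with $B$ independent of $\delta$. Let $T_0$ and $B'$ be given by Lemma~\ref{lem:second}.

\subsection{Reduction to one dimension}

Consider any radial solution with $\calN(0)\le B$. With $r=|x|$ and the new time $\tau=q\nu t$, set
\[
 w=r\phi,\qquad p=-\nu r(\teta+\chi),\qquad H=r\big(F'(\chi)+\chi_t+\nu\Delta\teta\big).
\]
Since $r\Delta u=(ru)_{rr}$ for radial $u$, equations \eqref{heat}--\eqref{phase} become
\[
 p_\tau+w_{rr}=0,\qquad -p_{rr}=r^{1+q}w^{-q}+H .
\]
By \eqref{second}, $H$ and $w_{rr}$ are bounded in $L^2(\mathrm dr)$, and $w_r$ is bounded, for $t<\min\{T_0,T_*\}$.

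Given $\tau_0\ge0$, a small $s>0$, $\mu\in[1/2,2]$ and $\gamma\in\RR$, we define
\begin{equation}\label{rescale}
 \begin{aligned}
 w^\sharp(t,r)&=\mu^{-1}s^{-2}\,w(\tau_0+\mu^{-q-1}s^nt,\,sr),\\
 p^\sharp(t,r)&=\mu^qs^{-n}\big(p(\tau_0+\mu^{-q-1}s^nt,\,sr)-\gamma sr\big).
 \end{aligned}
\end{equation}
This pair solves \eqref{red}, with $\mu^qs^{q-1}H(\cdot,sr)$ in place of $H$. It satisfies \eqref{apriori} with a constant $\Lambda$ that does not depend on $\tau_0,s,\mu,\gamma$ or on $\delta$. Thus
\begin{equation}\label{inS}
 (w^\sharp,p^\sharp)\in\calS(s)\qquad\text{whenever}\quad \tau_0+\mu^{-q-1}s^n<q\nu\min\{T_0,T_*\}.
\end{equation}

We now check that the data chosen above are prepared. At $\tau=0$ we have $\sigma=r/\teta_0$. Put
\[
 \pi(r)=\int_0^{2\delta}\min\{r,r'\}\,\sigma(r')\dd r',\qquad M=\int_0^{2\delta}r\sigma\dd r\in\Big[\frac\delta3,\frac{8\delta}3\Big].
\]
Then $\pi$ is a core of height $M$ and radius $2\delta$. Near the origin, $(p-\pi+\Pi)_{rr}$ equals $r^{1-q}-H$ for $r<2\delta$ and $-H$ for $r>2\delta$. Hence, for some $\gamma$,
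\[
 |p(0,r)-\pi+\Pi-\gamma r|\le c(\delta^n+r^{3/2})
\]
on a neighborhood of the origin that does not depend on $\delta$.

We use \eqref{rescale} with this $\gamma$ and with $\tau_0=0$, $\mu=1$, $s=(M/2)^{1/n}$. The rescaled core has height $2$, and its radius is $2\delta/s\le cs^{30\alpha}\le\rho$. The rescaled error has norm at most
\[
 c(\delta/s)^n+cs^{3/2-n}\,\wn{r^{3/2}}_s\le cs^{30\alpha}+cs^{(q-3/2)/2}=o(s^\alpha).
\]
For small $\delta$, therefore, $p^\sharp(0)$ is $s$-prepared with an error less than $\epsi/2$. For fixed $\delta$, both this property and the inequality $\calN(0)<B$ persist under small radial perturbations of the data in $C^2(\overline\Omega)^2$. We take the resulting neighborhood as our set of data.

\subsection{Proof of Theorem~\ref{teo:quench}}

Let $s$ be the scale just chosen, and set $T_1=16s^n/(q\nu)$. We take $\delta$ so small that $T_1<\min\{T,T_0\}$ and $s\le s_0$. We claim that $T_*\le T_1$.

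Suppose that $T_*>T_1$. We construct parameters $(\tau_j,s_j,\mu_j,\gamma_j)$, $j\ge1$, for which the pair \eqref{rescale} belongs to $\calS(s_j)$ and $p^\sharp(0)$ is $s_j$-prepared. We start from $(0,s,1,\gamma)$. Given the $j$-th set of parameters, Lemma~\ref{lem:step} provides $t_1,\lambda,\mu,\gamma$, and we put
\begin{gather*}
 \tau_{j+1}=\tau_j+\mu_j^{-q-1}s_j^nt_1,\qquad s_{j+1}=\lambda s_j,\\
 \mu_{j+1}=\mu\mu_j,\qquad \gamma_{j+1}=\gamma_j+\mu_j^{-q}s_j^{n-1}\gamma .
\end{gather*}
The new function $p^\sharp(0)$ is exactly \eqref{newp}, so it is $s_{j+1}$-prepared. Since $s_{j+1}\le s_j/4$ and $|\mu_{j+1}/\mu_j-1|\le cs_j^\alpha$, all the $\mu_j$ lie in $[1/2,2]$ if $\delta$ is small. Moreover
\[
 \tau_j+\mu_j^{-q-1}s_j^n\le8\sum_{i\le j}s_i^n\le16s^n=q\nu T_1 .
\]
By \eqref{inS}, the construction can be continued for all $j$.

Apply Lemma~\ref{lem:stab} to the $j$-th pair. Since the integral of $\calD$ is small, $w^\sharp\le2r^2$ at some point of $[0,1]\times[1/2,1]$. In the original variables this means that $\phi\le4s_j$ somewhere in $[0,T_1]\times\overline\Omega$. As $s_j\to0$, this contradicts the positivity and continuity of $\phi$ on that compact set. Hence $T_*\le T_1$, which proves (i). Property (ii) follows from Lemma~\ref{lem:second}, because $T_*<T_0$.

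By \eqref{second}, $\phi\in L^\infty(0,T_*;H^2)\cap H^1(0,T_*;L^2)$. So $\phi$ and $\teta$ extend continuously to $[0,T_*]\times\overline\Omega$. By Lemma~\ref{lem:entropy}(ii), $\phi(T_*)$ must vanish somewhere. Integrating \eqref{phase} over $\Omega$, we get
\[
 \io\phi^{-q}=-\io\big(\chi_t+F'(\chi)\big)\le c,
\]
and by Fatou's lemma this bound also holds at $t=T_*$. The radial function $\phi(T_*)$ belongs to $H^2(\Omega)$, so it is Lipschitz away from the origin. A zero on a sphere of positive radius would then make the integral infinite. The only zero is therefore the origin, and (iii) is proved.\qed

\begin{osse}
Theorems~\ref{teo:small} and \ref{teo:quench} concern the same quantity $\calN$. A bound on $\calN(0)$ gives a lower bound on the existence time when $0<m\le1/5$, and it gives none when $1/2<m<3/5$. The condition $m>1/2$ enters through $n>1$, which allows the core to shrink relative to the outer scale in Step~5 of Lemma~\ref{lem:step}. It is also the condition under which $|x|^{-1/m}$ has a locally bounded Newtonian potential. This suggests that $m=1/2$ is the true threshold for positivity, but we have not proved it.
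\end{osse}

\end{document}
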